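\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ell}{\mathrm{ell}}
\newcommand{\Tdom}{T^{k,\xi=0}_{\mathrm{ell}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[The dominant term in beyond endoscopy for $\GL_2$]{A short treatment of the dominant term of the beyond endoscopy trace formula for $\GL_2$}
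\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Warade's theorem on the dominant elliptic term of the beyond endoscopy trace formula for $\GL_2$ over $\Q$ and the $k$-th symmetric power. The term is a single integral of the symmetric power $L$-function of an Eisenstein series, and one shift of contour continues it to the whole plane. The pole at $s_B=1$ has order exactly $k$, with an explicit positive leading coefficient. The argument treats all $k$ and all primes together.
\end{abstract}

\maketitle

\section{Introduction}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\Q$, and let $\sigma_k$ be the $k$-th symmetric power representation of $\GL_2(\C)$. The poles of $L(s_B,\pi,\sigma_k)$ are expected to detect whether $\pi$ is a functorial transfer. In \emph{Beyond Endoscopy} \cite{Langlands}, Langlands proposed to find these poles by averaging over $\pi$ with the trace formula, and Sarnak \cite{Sarnak} recommended averaging the $L$-functions rather than their logarithmic derivatives. Altu\u{g} \cite{AltugI,AltugIII} carried this out for $k=1$, by smoothing the elliptic terms and applying Poisson summation in the trace. The zero frequency $\xi=0$ is called the dominant term.

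Warade \cite{Warade} set up the problem for every $k$, for holomorphic forms of level one and weight $2\kappa$. Following Zagier and Jacquet \cite{Zagier,JZ}, that paper pairs the cuspidal kernel with an Eisenstein series $E(g,s)$ and takes the residue at $s=1$. Its main theorem says that the resulting dominant term $\Tdom(s_B)$ (see Definition \ref{def:dom}) continues meromorphically to $\Re(s_B)\ge0$ and has a pole of order $k$ at $s_B=1$. We prove this in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $k,\kappa\ge1$. The dominant term $\Tdom(s_B)$ continues meromorphically to $\C$. It has a pole of order exactly $k$ at $s_B=1$, and
\[
\lim_{s_B\to1}(s_B-1)^k\,\Tdom(s_B)=\frac1{2\pi(2\kappa-1)}\int_{\R}\ \prod_{0\le j<k/2}\frac{1}{1+(\frac k2-j)^2y^2}\,dy .
\]
If $\kappa\ge2$, it has no other pole.
\end{theorem}

For $k=1$ the limit is $1/(2\kappa-1)$, the constant found by Altu\u{g} \cite{AltugIII}.

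Like \cite{AltugIII} and \cite{Warade}, we use Mellin inversion to reach a product of zeta functions and then move a contour to the right. The proof is simpler in four places.
\begin{itemize}
\item[-] \emph{Continuation.} The earlier proofs pass to partial sums by Perron's formula and move contours in a double integral. We keep $s_B$ as a parameter in a single integral. One shift gives the exact formula \eqref{eq:exact}, from which the theorem is read off. This covers odd $k$, whereas the proof in \cite{Warade} is written for even $k$. It also shows that the leading terms of the residues do not cancel.
\item[-] \emph{Plethysm.} The Cayley--Sylvester formula and the $q$-binomial theorem are not needed. The sum over determinants is the trace of the basic function on an Eisenstein series, so it is an $L$-function by construction. No plethysm coefficient is computed.
\item[-] \emph{Kloosterman sums.} Their case-by-case evaluation in \cite{AltugI,Warade} is replaced by counting the solutions of $ab\equiv n \pmod c$. The idea of averaging root counts over the trace is not new. For $n=1$ it appears in Soundararajan--Young \cite[Lemma 2.3]{SY}. Deng and Espinosa \cite{DE} use it prime by prime for $\GL_3$, and point out that it also applies to $\GL_2$.
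\item[-] \emph{Orbital integrals.} One matrix identity handles all places, without hypergeometric functions or embeddings of local tori. This is the adelic form of Zagier's classical unfolding \cite{Zagier}.
\end{itemize}

We take only definitions from \cite{Warade}. Sections \ref{sec:orb}--\ref{sec:poisson} construct the dominant term from the test functions. Section \ref{sec:dom} proves the theorem, using two Dirichlet series that are evaluated in Section \ref{sec:dir}.

\subsection{Notations and Conventions}
\begin{itemize}
\item[-] $G=\GL_2$, $\A=\R\times\A_{\fin}$ is the ring of adeles of $\Q$, and $q$ is a prime with valuation $v_q$.
\item[-] A discriminant is an integer congruent to $0$ or $1$ modulo $4$, and $\chi_\Delta=(\frac{\Delta}{\cdot})$ is the Kronecker symbol. We count $1$ as a fundamental discriminant.
\item[-] $e(x)=e^{2\pi ix}$, $\Gamma(a,x)=\int_x^\infty e^{-v}v^{a-1}dv$, and $\int_{(B)}$ is taken upwards along $\Re(w)=B$.
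\item[-] $\eta_w(n)=\sum_{ab=n}(a/b)^{w/2}$, and $\Omega=\{-\frac k2,-\frac k2+1,\dots,\frac k2\}$.
\item[-] The Eisenstein variable always satisfies $|s-1|\le\frac12$. Estimates are uniform in $s$, and their constants may depend on $k$ and $\kappa$.
\item[-] We use freely Stirling's formula and the standard properties of $\zeta$ and of Dirichlet $L$-functions: continuation, functional equation, and polynomial growth in vertical strips.
\end{itemize}

\section{Test functions and orbital integrals}\label{sec:orb}

\subsection{Choice of test functions}
Define nonnegative integers $\mathfrak c(k,m,r)$, and $C_k(d,u)$ for $u^2\mid d^k$, by
\begin{equation}\label{eq:pleth}
\Sym^m(\sigma_k)=\bigoplus_{0\le r\le km/2}\mathfrak c(k,m,r)\,\sigma_{km-2r}\otimes{\det}^r,
\qquad C_k(d,u)=\prod_q\mathfrak c(k,v_q(d),v_q(u)).
\end{equation}
Let $\mathbf 1_{d,u}$ be the characteristic function of $\{X\in u\,\mathrm M_2(\widehat\Z):\det X\in d^k\widehat\Z^\times\}$. The test function is $\phi=\phi_\infty\phi_{\fin}$, where
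\[
\phi_{\fin}=\sum_{d\ge1}\sum_{u^2\mid d^k}\frac{u\,C_k(d,u)}{d^{\,s_B+k/2}}\,\mathbf 1_{d,u},
\qquad
\phi_\infty(g)=\frac{2\kappa-1}{4\pi}\,\frac{(2i)^{2\kappa}(\det g)^\kappa}{(g_{21}-g_{12}+i\tr g)^{2\kappa}}
\]
for $\det g>0$, and $\phi_\infty(g)=0$ for $\det g<0$. These are the product of the basic functions of $\sigma_k$ and the matrix coefficient of weight $2\kappa$. The Eisenstein series is attached to $\Phi=e^{-\pi(x^2+y^2)}\otimes\mathbf 1_{\widehat\Z^2}$.

The dominant term is extracted from the classes that are elliptic over $\R$. For $\Re(s)>1$ and $\Re(s_B)$ large, their contribution is
\begin{equation}\label{eq:Tell}
T^k_{\Ell,<0}(s_B,s)=\sum_{\substack{t,N\in\Q\\ t^2<4N}}\int_{G(\A)}\phi(g^{-1}\gamma g)\,\Phi((0,1)g)\,|\det g|^s\,dg,
\qquad \gamma=\begin{pmatrix}t&-N\\1&0\end{pmatrix}.
\end{equation}
We compute both the real and the finite factor from the identity
\begin{equation}\label{eq:conj}
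p^{-1}\gamma p=\begin{pmatrix}t-a&-Q(a)/c\\ c&a\end{pmatrix},
\qquad p=\begin{pmatrix}c&a\\0&1\end{pmatrix},\quad Q(a)=a^2-ta+N.
\end{equation}
The groups $G(\widehat\Z)$ and $\mathrm{SO}(2)$ have volume $1$. On $G(\R)$ we write $g=zph$ with $z>0$ and $h\in\mathrm{SO}(2)$, and take $dg=2z^{-1}c^{-2}\,dz\,da\,dc\,dh$.

\subsection{Archimedean orbital integral}
For $0<\theta<\pi$, put $R=(x^2+y^2+1)/(2y)$ and
\[
F_s(\cos\theta)=\frac{(2\kappa-1)\Gamma(s)}{4\pi^{s+1}}\,\sin^s\theta\,\sum_\pm\int_0^\infty\!\!\int_\R\frac{y^s}{(\cos\theta\pm iR\sin\theta)^{2\kappa}}\,\frac{dx\,dy}{y^2}.
\]

\begin{lemma}\label{lem:arch}
The real factor of the integral in \eqref{eq:Tell} is $N^{s/2}F_s\bigl(t/(2\sqrt N)\bigr)$. The function $F_s(\alpha)$ is holomorphic in $s$ and is $O((1-\alpha^2)^{-\kappa})$. Each of its $\alpha$-derivatives is bounded by a constant times a power of $(1-\alpha^2)^{-1}$. Moreover,
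\begin{equation}\label{eq:F1}
F_1(\cos\theta)=-\frac1\pi\sin((2\kappa-1)\theta).
\end{equation}
\end{lemma}

\begin{proof}
The integrand does not depend on $h$, and the $z$-integral is $\pi^{-s}\Gamma(s)$. The first claim follows on substituting $t=2\sqrt N\cos\theta$ and $(a-\frac t2,c)=\sqrt N\sin\theta\cdot(x,\pm y)$ in \eqref{eq:conj}.

The quantity $\cos\theta\pm iR\sin\theta$ has modulus at least $R\sin\theta$, and its $\theta$-derivatives are $O(R)$. Since $\iint y^{\sigma-2}R^{-2\kappa}dx\,dy$ converges for $0<\sigma<2$, holomorphy and the bounds follow.

Finally, $R$ is the hyperbolic cosine of the distance from $x+iy$ to $i$. In geodesic polar coordinates about $i$, with angle $\psi$, we have $y^{-2}dx\,dy=dR\,d\psi$. The function $y$ is harmonic, so its mean over $\psi$ is $1$. Hence
\[
F_1(\cos\theta)=\frac{(2\kappa-1)\sin\theta}{2\pi}\sum_\pm\int_1^\infty\frac{dR}{(\cos\theta\pm iR\sin\theta)^{2\kappa}}
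=\frac1{2\pi}\sum_\pm\frac{e^{\mp i(2\kappa-1)\theta}}{\pm i}. \qedhere
\]
\end{proof}

\begin{remark}
Our $F_s$ is the double integral of \cite[\S5]{Warade}, and we have scaled the Gaussian to give the factor $\pi^{-s}\Gamma(s)$ used there. The closed form of $F_1$ printed there has the opposite sign, which does not affect the poles. The sign in \eqref{eq:F1} agrees with \cite{AltugIII}.
\end{remark}

\subsection{Non-Archimedean orbital integrals}
For a discriminant $\Delta$, let $\rho_c(\Delta)$ be the number of roots modulo $c$ of a monic integral quadratic of discriminant $\Delta$. Any two such quadratics differ by an integer translation, so the choice does not matter. For $\Delta\neq0$ and $\Re(w)>1$, the Zagier $L$-function is
\begin{equation}\label{eq:ZagL}
L(w,\Delta)=\frac{\zeta(2w)}{\zeta(w)}\sum_{c\ge1}\frac{\rho_c(\Delta)}{c^w}.
\end{equation}

\begin{lemma}\label{lem:ell}
Writing $n=d^k/u^2$, we have
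\begin{equation}\label{eq:TH}
T^k_{\Ell,<0}(s_B,s)=\zeta(s)\sum_{d\ge1}\sum_{u^2\mid d^k}\frac{C_k(d,u)}{d^{s_B}}\,n^{\frac{s-1}2}H_s(n),
\end{equation}
where
\[
H_s(n)=\sum_{t\in\Z,\ t^2<4n}F_s\Bigl(\frac t{2\sqrt n}\Bigr)L(s,t^2-4n).
\]
\end{lemma}

\begin{proof}
The cosets $G(\A_{\fin})/G(\widehat\Z)$ correspond to lattices in $\Q^2$. They are therefore represented by $g=zp$ with $z,c\in\Q_{>0}$ and $a\in\Q/c\Z$. Here $|\det g|_{\fin}=(z^2c)^{-1}$, and $\Phi$ imposes $z\in\Z$.

By \eqref{eq:conj}, $\mathbf 1_{d,u}(g^{-1}\gamma g)=1$ exactly when $N=d^k$ and $(t,a,c)=u(t',a',c')$ for integers satisfying $c'\mid a'^2-t'a'+n$. Summing over $z$, $c'$ and $a'$ modulo $c'$, we see that the finite integral of $\mathbf 1_{d,u}$ is $u^{-s}\zeta(s)L(s,t'^2-4n)$. Now multiply by the real factor from Lemma \ref{lem:arch} and sum.
\end{proof}

\section{Zagier $L$-function}
The following facts are classical \cite[Proposition 3]{Zagier}, \cite[Lemma 2.1]{SY}. We include a proof for completeness.

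\begin{lemma}\label{lem:zagier}
For a discriminant $\Delta\ne0$ and $\Re(w)>1$,
\[
L(w,\Delta)=\sum_{m\ge1}\frac{\lambda_m(\Delta)}{m^w},\qquad \lambda_m(\Delta)=\sum_{lf^2=m}f\,\chi_{\Delta/f^2}(l),
\]
where $\chi_{\Delta/f^2}$ is read as $0$ unless $\Delta/f^2$ is a discriminant. If $\Delta<0$, then
$\Lambda(w)=(|\Delta|/\pi)^{w/2}\,\Gamma(\frac{w+1}2)L(w,\Delta)$ is entire, decays rapidly in vertical strips, and satisfies $\Lambda(w)=\Lambda(1-w)$.
\end{lemma}

\begin{proof}
Let $Q$ be a monic integral quadratic of discriminant $\Delta$, and put $X=q^{-w}$. The Euler factor of \eqref{eq:ZagL} is $L_q(\Delta)=(1+X)^{-1}\sum_j\rho_{q^j}(\Delta)X^j$.

If $\Delta/q^2$ is a discriminant, we may take $Q(a)=q^2Q_1(a/q)$ with $Q_1$ monic and integral. Then $\rho_q(\Delta)=1$ and $\rho_{q^{j+2}}(\Delta)=q\rho_{q^j}(\Delta/q^2)$, so $L_q(\Delta)=1+qX^2L_q(\Delta/q^2)$.

Otherwise, consider the $1+\chi_\Delta(q)$ roots of $Q$ modulo $q$. Simple roots lift uniquely to every $q^j$. A double root does not lift to $q^2$, since translating the lift to $0$ would show that $\Delta/q^2$ is a discriminant. Thus $L_q(\Delta)=(1-\chi_\Delta(q)X)^{-1}$.

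Write $\Delta=Df_0^2$ with $D$ fundamental, and let $v=v_q(f_0)$. We obtain
\[
L_q(\Delta)=\sum_{0\le j<v}(qX^2)^j+\frac{(qX^2)^v}{1-\chi_D(q)X}.
\]
This is also the Euler factor of $\sum\lambda_m(\Delta)m^{-w}$. Indeed, $f$ runs over the divisors of $f_0$, and $\chi_{\Delta/f^2}(l)$ is $\chi_D(l)$ if $(l,f_0/f)=1$ and $0$ otherwise.

Lastly, $(1-\chi_D(q)X)L_q(\Delta)$ is a palindromic polynomial of degree $2v$ in $q^{1/2-w}$. So $f_0^{\,w}L(w,\Delta)/L(w,\chi_D)$ is entire, bounded in vertical strips and invariant under $w\mapsto1-w$. The claims about $\Lambda$ now follow from those for $L(w,\chi_D)$.
\end{proof}

\section{Smoothing and Poisson summation}\label{sec:poisson}
Let $\Delta<0$. Cauchy's formula and the functional equation give
\[
\Lambda(s)=\frac1{2\pi i}\int_{(2)}\Lambda(w)\Bigl(\frac1{w-s}+\frac1{w+s-1}\Bigr)dw.
\]
Expanding the Dirichlet series, we get $L(s,\Delta)=\sum_m\lambda_m(\Delta)\,m^{-s}\,V_s\bigl(m\sqrt{\pi/|\Delta|}\bigr)$, where
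\begin{align}
\Gamma(\tfrac{s+1}2)\,V_s(x)&=\frac1{2\pi i}\int_{(2)}\Gamma(\tfrac{w+1}2)\Bigl(\frac1{w-s}+\frac1{w+s-1}\Bigr)x^{s-w}\,dw\label{eq:V}\\
&=\Gamma(\tfrac{s+1}2,x^2)+x^{2s-1}\,\Gamma(1-\tfrac s2,x^2).\notag
\end{align}
The second line holds because $\Gamma(a,x^2)$ has Mellin transform $\Gamma(a+\frac z2)/z$. It shows that $V_s$ is exactly the smoothing of \cite{Warade}. Moving the contour to the right gives $V_s^{(j)}(x)\ll_{A,j}x^{-A-j}$ for all $x>0$ and $A\ge2$.

Insert this expansion into $H_s(n)$. By Lemma \ref{lem:arch}, the function
\[
\Psi_{s,m,n}(\alpha)=F_s(\alpha)\,V_s\Bigl(\frac{\sqrt\pi\,m}{2\sqrt{n(1-\alpha^2)}}\Bigr),
\]
extended by zero outside $(-1,1)$, is smooth. The symbol $\chi_{(t^2-4n)/f^2}(l)$ has period $4lf^2$ in $t$. Poisson summation in each residue class therefore gives
\[
H_s(n)=\frac{\sqrt n}2\sum_{f,l\ge1}\ \sum_{\xi\in\Z}\frac{\Kl_{l,f}(\xi,n)}{f^{2s+1}l^{s+1}}\int_{-1}^1\Psi_{s,lf^2,n}(\alpha)\,e\Bigl(\frac{-\xi\sqrt n\,\alpha}{2lf^2}\Bigr)d\alpha,
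\]
with $\Kl_{l,f}(\xi,n)=\sum_{t\bmod4lf^2}\chi_{(t^2-4n)/f^2}(l)\,e\bigl(\frac{\xi t}{4lf^2}\bigr)$.

Let $b_m(n)$ be the mean value of the periodic function $t\mapsto\lambda_m(t^2-4n)$, so that $4m\,b_m(n)=\sum_{lf^2=m}f\,\Kl_{l,f}(0,n)$. The terms with $\xi=0$ add up to
\begin{equation}\label{eq:H0}
H^0_s(n)=2\sqrt n\sum_{m\ge1}\frac{b_m(n)}{m^s}\int_{-1}^1\Psi_{s,m,n}(\alpha)\,d\alpha .
\end{equation}

\begin{definition}[{\cite[\S10]{Warade}}]\label{def:dom}
For $\Re(s_B)$ large, the dominant term $\Tdom(s_B)$ is the residue at $s=1$ of the right side of \eqref{eq:TH}, with $H_s(n)$ replaced by $H_s^0(n)$.
\end{definition}

This residue can be taken term by term. Indeed, $|b_m(n)|\le m$, and the bound for $V_s$ with $A=2\kappa$ gives $\Psi_{s,m,n}\ll n^\kappa m^{-2\kappa}$. So $H_s^0(n)$ is holomorphic in $s$ and is $O(n^{\kappa+1/2})$. The sum $\sum_uC_k(d,u)$ grows at most polynomially in $d$, by Lemma \ref{lem:molien} with $w=0$. The series over $d$ thus converges uniformly in $s$ for large $\Re(s_B)$, and
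\begin{equation}\label{eq:dom}
\Tdom(s_B)=\sum_{d\ge1}\sum_{u^2\mid d^k}\frac{C_k(d,u)}{d^{s_B}}\,H_1^0\Bigl(\frac{d^k}{u^2}\Bigr).
\end{equation}

\section{Dominant term of the elliptic part}\label{sec:dom}
We first write $H_1^0(n)$ as an integral of the Eisenstein eigenvalues $\eta_w(n)$. The weight is $W(w)=U(w)/\bigl(w\,\zeta(1+w)\bigr)$, where
\[
U(w)=\frac{(-1)^\kappa\,\pi^{\frac{1-w}2}}{\Gamma(\frac{w+1}2+\kappa)}\cdot\frac{\prod_{j=1}^{\kappa-1}(\frac{w+1}2-j)}{w-1}\cdot\Bigl[(2w-1)\,\Gamma(w+1)\,\zeta(2w)\Bigr].
\]

\begin{lemma}\label{lem:mellin}
For every $n\ge1$,
\[
H_1^0(n)=\frac1{2\pi i}\int_{(2)}W(w)\,\eta_w(n)\,dw .
\]
The function $W$ is meromorphic on $\C$, with $W(0)=1/(2\kappa-1)$. In each strip $2\le\Re(w)\le B$ it is holomorphic and decays exponentially. If $\kappa\ge2$, then $U$ is entire.
\end{lemma}

\begin{proof}
Insert \eqref{eq:V} into \eqref{eq:H0} at $s=1$, and sum over $m$ by Lemma \ref{lem:mean}. Everything converges absolutely on $\Re(w)=2$. We obtain the stated integral with the weight
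\[
2^w\pi^{\frac{1-w}2}\,\Gamma(\tfrac{w+1}2)\,\frac{2w-1}{w(w-1)}\,\frac{\zeta(2w)}{\zeta(1+w)}\int_{-1}^1F_1(\alpha)(1-\alpha^2)^{\frac{w-1}2}d\alpha .
\]
By \eqref{eq:F1} and the classical beta integral \cite[3.631.1]{GR}, the last integral is
\[
-\frac1\pi\int_0^\pi\sin((2\kappa-1)\theta)\sin^w\theta\,d\theta=\frac{(-1)^\kappa\,\Gamma(w+1)}{2^w\,\Gamma(\frac{w+1}2+\kappa)\,\Gamma(\frac{w+3}2-\kappa)} .
\]
Since $\Gamma(\frac{w+1}2)/\Gamma(\frac{w+3}2-\kappa)=\prod_{j=1}^{\kappa-1}(\frac{w+1}2-j)$, the weight is $W$.

The bracket in $U$ is entire, because the trivial zeros of $\zeta(2w)$ cancel the poles of $\Gamma(w+1)$. The middle factor is a polynomial if $\kappa\ge2$, and is $1/(w-1)$ if $\kappa=1$. In the given strips, Stirling's formula bounds $W$ by a polynomial times $e^{-\pi|\Im w|/4}$. Finally, $\zeta(0)=-\frac12$ gives
\[
W(0)=U(0)=\frac{\Gamma(\kappa-\frac12)}{2\,\Gamma(\kappa+\frac12)}=\frac1{2\kappa-1}.\qedhere
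\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s_B=1+z$. For $\Re(z)>k$, Lemmas \ref{lem:mellin} and \ref{lem:molien} allow us to sum \eqref{eq:dom} under the integral sign:
\[
\Tdom(1+z)=\frac1{2\pi i}\int_{(2)}W(w)\prod_{\nu\in\Omega}\zeta(1+z-\nu w)\,dw .
\]
Fix any $B>2k$, suppose that $k<\Re(z)<B/2$, and move the contour to $\Re(w)=B$. The decay of $W$ justifies the shift. For each positive $\mu\in\Omega$ we cross the point $w=z/\mu$, where $\zeta(1+z-\mu w)$ has residue $-1/\mu$. These points are distinct, and there are no other poles. Hence
\begin{equation}\label{eq:exact}
\begin{split}
\Tdom(1+z)={}&\sum_{\mu>0}\frac1\mu\,W\Bigl(\frac z\mu\Bigr)\prod_{\nu\ne\mu}\zeta\Bigl(1+\Bigl(1-\frac\nu\mu\Bigr)z\Bigr)\\
&+\frac1{2\pi i}\int_{(B)}W(w)\prod_{\nu}\zeta(1+z-\nu w)\,dw,
\end{split}
\end{equation}
where $\mu$ and $\nu$ range over $\Omega$.

The finite sum is meromorphic on $\C$. In the integral, $|\Re(\nu w)|\ge B/2$ whenever $\nu\neq0$. The integral is therefore holomorphic in the strip $|\Re(z)|<B/2$, apart from the factor $\zeta(1+z)$ that occurs when $k$ is even. As $B$ is arbitrary, this continues $\Tdom$ to $\C$.

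At $z=0$ the integral is regular if $k$ is odd, and has at most a simple pole if $k$ is even. In both cases its pole has order less than $k$. Each term of the finite sum has $k$ zeta factors, so
\[
\lim_{z\to0}z^k\,\Tdom(1+z)=W(0)\sum_{\mu>0}\frac1\mu\prod_{\nu\ne\mu}\Bigl(1-\frac\nu\mu\Bigr)^{-1}.
\]
The sum on the right is minus the sum of the residues of $\prod_\nu(1-\nu v)^{-1}$ in $\Re(v)>0$. This rational function is $O(|v|^{-2})$ at infinity. Closing the contour to the right and pairing $\nu$ with $-\nu$, we find that the sum equals
\[
\frac1{2\pi i}\int_{(0)}\prod_\nu\frac{1}{1-\nu v}\,dv=\frac1{2\pi}\int_\R\ \prod_{\mu>0}\frac{1}{1+\mu^2y^2}\,dy>0 .
\]
So the pole has order exactly $k$, with the stated coefficient.

Finally, in the $\mu$-th term of \eqref{eq:exact}, the factor with $\nu=\mu-1$ is $\zeta(1+z/\mu)$. It cancels the zeta function in the denominator of $W(z/\mu)$. When $\kappa\ge2$ the function $U$ is entire, so $z=0$ is the only pole.
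\end{proof}

It remains to evaluate the two Dirichlet series used above.

\section{Two Dirichlet series}\label{sec:dir}

\begin{lemma}\label{lem:mean}
For $n\ge1$ and $\Re(w)>1$ we have, with absolute convergence,
\[
n^{w/2}\sum_{m\ge1}\frac{b_m(n)}{m^w}=\frac{\zeta(2w)}{\zeta(1+w)}\,\eta_w(n).
\]
\end{lemma}

\begin{proof}
The number $\rho_c(t^2-4n)$ counts the $a$ modulo $c$ with $a(t-a)\equiv n$. Putting $b=t-a$, we see that its mean over $t$ is
\[
\bar\rho_c=\frac1c\,\#\{(a,b)\bmod c:\ ab\equiv n\}=\frac1c\sum_{\delta\mid(c,n)}\delta\,\varphi(c/\delta),
\]
where $\varphi$ is Euler's function. Indeed, there are $\varphi(c/\delta)$ classes $a$ with $(a,c)=\delta$, and each admits $\delta$ values of $b$ if $\delta\mid n$ and none otherwise. Therefore
\[
\sum_{c\ge1}\frac{\bar\rho_c}{c^w}=\sum_{\delta\mid n}\frac1{\delta^{w}}\sum_{h\ge1}\frac{\varphi(h)}{h^{1+w}}=n^{-w/2}\,\eta_w(n)\,\frac{\zeta(w)}{\zeta(1+w)} .
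\]
By \eqref{eq:ZagL} and Lemma \ref{lem:zagier}, the sequence $\lambda_m(t^2-4n)$ is the Dirichlet convolution of $\rho_c(t^2-4n)$ with the coefficients of $\zeta(2w)/\zeta(w)$, provided $t^2\ne4n$. Omitting at most two values of $t$ does not change a mean over $\Z$. So the same relation holds between $b_m(n)$ and $\bar\rho_c$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:molien}
For $\Re(s_B)>1+\frac k2|\Re(w)|$,
\[
\sum_{d\ge1}\sum_{u^2\mid d^k}\frac{C_k(d,u)}{d^{s_B}}\,\eta_w\Bigl(\frac{d^k}{u^2}\Bigr)=\prod_{\nu\in\Omega}\zeta(s_B-\nu w).
\]
The series is dominated termwise by the convergent series at $(\Re(s_B),\Re(w))$.
\end{lemma}

\begin{proof}
The left side is an Euler product. Let $\tau=\mathrm{diag}(q^{w/2},q^{-w/2})$, so that $\det\tau=1$ and $\eta_w(q^j)=\tr\sigma_j(\tau)$. By the definition \eqref{eq:pleth} of the multiplicities, the factor at $q$ is
\[
\sum_{m,r}\frac{\mathfrak c(k,m,r)\tr\sigma_{km-2r}(\tau)}{q^{ms_B}}
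=\sum_{m\ge0}\frac{\tr\Sym^m(\sigma_k(\tau))}{q^{ms_B}}
=\det\bigl(1-q^{-s_B}\sigma_k(\tau)\bigr)^{-1}.
\]
The eigenvalues of $\sigma_k(\tau)$ are $q^{\nu w}$ for $\nu\in\Omega$, which gives the product. For real $s_B$ and $w$ all terms are nonnegative, so the computation also proves convergence. The general case follows from $|\eta_w(n)|\le\eta_{\Re(w)}(n)$.
\end{proof}

\end{document}
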